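# Mobility Edge and Critical Disorder of a Disordered Electron System to All Orders in the Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson-Hubbard model is studied at zero temperature within the typical medium dynamical cluster approximation, with the cluster problem treated exactly. For every cluster size and every interaction $U\neq0$, we prove that a medium which is metallic at the Fermi level gives a typical density of states that is positive at almost every real frequency, so that no mobility edge survives. When the Fermi level lies in a gap of the medium, no tail enters that gap. With a local, linear closure of the self-consistency, we further prove that the single-site critical disorder rises by $\frac12U\ln(1/U)+O(U)$. A $U\ln(1/U)$ law also holds for clusters whose non-interacting transition is nondegenerate. The linearized single-site threshold is obtained in closed form.

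## Introduction

Localization by a random potential [1] drives a metal-insulator transition in three dimensions [2], with a mobility edge dividing extended from localized states [3]. Whether this division survives electron interactions is an old question, since inelastic processes couple states of different energies [4].

Typical medium theory (TMT) [5] and the typical medium dynamical cluster approximation (TMDCA) [6] address it through the geometrically averaged, or typical, density of states (TDoS). The interacting single-site equations have been solved with the numerical renormalization group [7], slave bosons [8] and the local moment approach [9]. For the Falicov-Kimball model, linearization gives a critical disorder that grows linearly with $U$ [10].

Ekuma *et al.* [11] combined the TMDCA with second-order perturbation theory (SOPT). In their numerical solutions, for cluster sizes $N_c=1$, 12 and 38, a weak $U$ replaces the edge by a tail. The edge returns once the chemical potential reaches it. They also found a nearly linear rise of the critical disorder $W_c^U$, and a linear pseudogap close to the transition. Ref. [12] reviews this work. The explanation of the edge has remained a Fermi liquid phase-space argument. Moreover, SOPT is uncontrolled near the transition, where the hybridization $\Gamma$ vanishes and $U/\Gamma$ is large even for small $U$ [9].

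In this letter, we remove the expansion in $U$. Our main result is a proof that the edge is destroyed in the metal at every coupling and every cluster size (Theorem 1). A medium supported in an arbitrarily narrow window around the Fermi level already produces a positive TDoS at almost all frequencies, in a single iteration. We also prove the complementary statement for the insulator (Theorem 2), and show that $W_c^U$ leaves $U=0$ with infinite slope (Theorem 3). Complete proofs are in the Supplementary Notes.

## Method

The TMDCA embeds a cluster of $N_c$ sites in a free bath, $H=H_c+H_b+H_1$, where

$$H_c=\sum_{ij\sigma}h_{ij}d^\dagger_{i\sigma}d_{j\sigma}+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12),\tag{1}$$

$$H_b=\sum_\sigma\int dE\,E\,c_\sigma^\dagger(E)c_\sigma(E),\qquad H_1=\sum_\sigma\int dE\,c_\sigma^\dagger(E)v(E)d_\sigma+{\rm h.c.}$$

Here $h=h_0+V-\mu$, with $h_0$ the real symmetric coarse-grained hopping. The $V_i$ are independent and uniform on $[-W,W]$. We take $4t=1$, and half filling is $\mu=0$. The hybridization $\Gamma(E)=\pi v(E)^2\ge0$ is an integrable $N_c\times N_c$ matrix.

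We work in any spin-symmetric ground state of $H$. Let $\rho_i$ and $\rho_K$ be the exact spectral densities, $-{\rm Im}\,G(\omega+i0)/\pi$, at site $i$ and cluster momentum $K$. With $\langle\cdots\rangle$ the average over disorder and cluster sites, the TDoS of Refs. [6,11] is

$$\rho_{typ}(K,\omega)=e^{\langle\ln\rho_i(\omega)\rangle}\Big\langle\frac{\rho_K(\omega)}{N_c^{-1}\sum_j\rho_j(\omega)}\Big\rangle.\tag{2}$$

Theorems 1 and 2 concern the step from $\Gamma$ to Eq. (2). They hold for any lattice, at any iteration and at any self-consistent solution.

For the critical disorder we close the loop by

$$\Gamma(\omega)=\pi M\rho(\omega),\qquad \rho\mapsto\mathcal T\rho=e^{\langle\ln\rho_i\rangle}.\tag{3}$$

The positive definite matrix $M$ is diagonal in $K$, and $M_K$ is the variance of the dispersion in cell $K$. This linear relation is the leading term of the coarse-graining equation for a weak medium. It is exact for the TMT on the Bethe lattice. For $N_c>1$, Eq. (3) keeps only the first factor of Eq. (2). This local ansatz is known numerically to capture the critical disorder at $U=0$ [13].

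We call the insulator $\rho=0$ *stable* if $\int\mathcal T^n\rho\to0$ whenever $\int\rho$ is small enough. We call it *unstable* if this convergence fails for every seed with $\ln\rho$ integrable on $[-1,1]$.

Stability is governed by the isolated cluster. Let $P$ project on the ground space of $H_c$ in Fock space, let $D={\rm tr}\,P$, and let $L_c=[H_c,\cdot]$. With $\alpha$ labeling site and spin, define

$$\mathcal G_{\alpha i}(z)=P\{d_\alpha,(z-L_c)^{-1}d^\dagger_{i\uparrow}\}P,$$

$$T_i(z)=\frac1D\sum_\alpha\|(M^{1/2}\mathcal G(z))_{\alpha i}\|_{HS}^2,\qquad\Lambda_U(z)=e^{\langle\ln T_i(z)\rangle}.\tag{4}$$

The Hilbert-Schmidt norm includes spin-flip processes. We call $\Lambda_U$ the gain.

## Results and Discussion

We begin with the metal. Call the medium *metallic* if, for some $\delta_0>0$, the matrix $\Gamma(E)$ is bounded below by a positive constant on each compact subset of $0<|E|<\delta_0$. A soft pseudogap at the Fermi level is allowed.

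**Theorem 1.** *Let the medium be metallic and $U\neq0$. For every $N_c$, $W$ and $\mu$, the function $\langle\ln\rho_i(\omega)\rangle$ is locally integrable on $\omega\ne0$. Moreover, $\rho_{typ}(K,\omega)>0$ for every $K$ and almost every real $\omega$.*

At $U=0$, by contrast, the TDoS vanishes wherever $\Gamma$ does.

The mechanism is that an electron injected at any energy can leave the cluster as one electron and $k$ particle-hole pairs, all close to the Fermi level. Available phase space does not suffice for a proof. The exact amplitude might vanish, and the geometric mean is zero if that happens on any set of disorder configurations of positive probability.

We therefore express the amplitude through retarded commutators, using the reduction method of scattering theory [14], which has been applied to inelastic impurity scattering in Ref. [15]. The amplitude is then the boundary value of an analytic function. Its short-time limit is a nonzero number proportional to $U^k$, independent of the disorder and of the ground state. Subharmonicity turns this into a uniform bound on its logarithm. The use of analyticity to force particle production is in the spirit of Aks's theorem [16].

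Next we place the Fermi level outside the extended states.

**Theorem 2.** *For every $N_c$, the following hold at almost every $\omega$.*

*(a) If $\Gamma=0$ on $(-m,m)$, then $\rho_{typ}=0$ on $(-m,m)$, for every $U$.*

*(b) Let $U\ge0$, let $\Gamma(E)=0$ for $E>0$, and suppose*

$$W+\mu>\|h_0\|+\frac U2+\Big\|\int\frac{\Gamma(E)\,dE}{\pi|E|}\Big\|.\tag{5}$$

*Then $\rho_{typ}=0$ wherever $\Gamma=0$. The particle-hole conjugate statement also holds.*

Part (a) adapts the standard argument for discrete spectrum below the threshold of a massive field [17]. Part (b) covers a Fermi level lying exactly at an edge where $\Gamma$ vanishes as a power. Condition (5) makes the cluster completely filled with positive probability. Such a cluster scatters a hole elastically, and the geometric mean inherits its zeros.

Together, the two theorems extend the dichotomy observed in Ref. [11] to all orders in $U$ and to every finite cluster.

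We now turn to the critical disorder at half filling. Let $\epsilon_a$ and $\xi_a$ be the eigenvalues and real normalized eigenvectors of $h$, and set

$$\nu=\Big\langle\sum_a\delta(\epsilon_a)\sum_j\xi_a(j)^4\Big\rangle.\tag{6}$$

This is the cluster density of states at the Fermi level, weighted by the inverse participation ratio.

**Theorem 3.** *Consider the map (3) with $\mu=0$ and small $U>0$.*

*(a) For $N_c=1$, put $W_0=e\sqrt M$. There is a constant $C$ such that, for $W$ in a fixed neighborhood of $W_0$, the insulator is*

$$\text{unstable if }W<W_0+\tfrac U2\ln\tfrac1U-CU,\qquad\text{stable if }W>W_0+\tfrac U2\ln\tfrac1U+CU.$$

*(b) Let $N_c>1$, with a connected hopping graph. Assume that the non-interacting gain has $\Lambda_0(0)=1$ and $\partial_W\ln\Lambda_0(0)=-b<0$ at $W=W_0$. Assume also that $\omega=0$ is its only global maximum for $W$ near $W_0$. Evaluate $\nu$ at $W_0$ and fix $c$. At $W=W_0+c\,U\ln(1/U)$, for all sufficiently small $U$, the insulator is unstable if $c<2\nu/b$ and stable if $c>2\nu/b$.*

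The hypothesis in (b) involves only $U=0$. It says that the band center localizes last and that its gain crosses unity transversally. We have not verified it for specific clusters.

The logarithm arises because a level's Hartree shift jumps by $U\sum_j\xi_a(j)^4$ as it crosses the Fermi energy. The correction to $\ln T_i$ is proportional to this shift divided by $\epsilon_a$, so it no longer cancels between occupied and empty levels. Static screening of this kind has been studied in the atomic limit [18], and a related logarithm appears in the slave-boson equation for $\rho_{typ}(0)$ [8]. Theorem 3 shows that Kondo screening and inelastic scattering cannot change its coefficient.

For $N_c=1$ the gain is explicit. Put $\epsilon=V$ and $a_\pm=(\omega-\epsilon\pm U/2)^{-1}$. Then

$$(\omega-L_c)^{-1}d_\uparrow^\dagger=[a_+(1-n_\downarrow)+a_-n_\downarrow]d^\dagger_\uparrow.$$

Thus $T/M=a_+^2$ on empty sites ($\epsilon>U/2$) and $T/M=a_-^2$ on doubly occupied sites ($\epsilon<-U/2$). On singly occupied sites the usual potential and exchange amplitudes [19] give

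$$\frac TM=\frac{a_+^2+a_-^2}2+\frac{(a_+-a_-)^2}2=\frac{(\omega-\epsilon)^2+3U^2/4}{[(\omega-\epsilon)^2-U^2/4]^2}.$$

For $W'=W-U/2\ge0$ it follows that

$$2W\ln\frac{\Lambda_U(\omega)}M=-2\Big(\int_{-W'}^{W'}+\int_{-U}^{U}\Big)\ln|\omega-x|\,dx+\int_{-U/2}^{U/2}\ln\big[(\omega-x)^2+\tfrac34U^2\big]dx.\tag{7}$$

The derivative of the right side is

$$-2\ln\Big|\frac{\omega+W'}{\omega-W'}\Big|-\ln\frac{\omega^2+U^2+2\omega U}{\omega^2+U^2-2\omega U}+\ln\frac{\omega^2+U^2+\omega U}{\omega^2+U^2-\omega U}.$$

It is negative for $\omega>0$, so the gain, which is even, is largest at the Fermi level. There

$$\ln\Lambda_U(0)=\frac2W\Big[\frac U2\Big(\ln\frac{W_0}U+\frac\pi{2\sqrt3}\Big)-W'\ln\frac{W'}{W_0}\Big].\tag{8}$$

To first order in $\Gamma$, the map (3) multiplies $\rho(\omega)$ by $\Lambda_U(\omega)$ for $|\omega|<U$. The only inelastic term at this order transfers a pair and feeds $\omega$ from energies below $|\omega|-U$; see Eq. (S13). The formally linearized iteration therefore has its threshold at $\Lambda_U(0)=1$, that is,

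$$\Big(W_c^U-\frac U2\Big)\ln\frac{W_c^U-U/2}{W_0}=\frac U2\Big(\ln\frac{W_0}U+\frac\pi{2\sqrt3}\Big).\tag{9}$$

For the full nonlinear map, Theorem 3 confirms Eq. (9) up to $O(U)$. We also prove stability, for any $U\le2W$, whenever Eq. (8) remains negative after $\ln4$ is added to $\pi/2\sqrt3$.

On the cubic lattice $M=3/8$ and $W_0=1.66$. Equation (9) then compares with the single-site SOPT values as follows.

| $U$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| Eq. (9) | 1.89 | 2.04 | 2.17 | 2.28 | 2.38 |
| SOPT [11] | 1.83 | 1.96 | 2.06 | 2.16 | 2.25 |

Finally, Eq. (7) is smooth at $\omega=0$ and has a maximum there. The gain thus shows no trace of the linear pseudogap found in SOPT. This does not exclude a dip at finite hybridization.

## Conclusions

Within the TMDCA, a metallic Fermi level is incompatible with a mobility edge at any nonzero interaction, while a gap around the Fermi level is preserved exactly. For the closure (3), weak repulsion raises the critical disorder as $U\ln(1/U)$.

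These are statements about the effective medium equations at finite $N_c$, and their constants are not uniform in $N_c$. We have not proved that the iteration converges in the metal, nor determined how fast the tails decay. Theorem 2 shows that an edge is preserved, but not that every seed develops one.

---

# Supplementary Notes

## I. Details of the Formalism

Put $w=\int{\rm tr}\,\Gamma/\pi$, so that $\|H_1\|\le C\sqrt w$. Let $\tau_t$ be the Heisenberg evolution, $L=[H,\cdot]$ and $L_0=[H_c+H_b,\cdot]$. A ground state is represented by a vector $\psi$ with $H\psi=0$ and $H\ge0$ [20]. We choose it measurably in $V$ and do not assume uniqueness.

For a normalized combination $A^\dagger=\sum_ja_jd^\dagger_{j\uparrow}$, the spectral measure $\sigma_A$ is defined by

$$\int f\,d\sigma_A=(A^\dagger\psi,f(H)A^\dagger\psi)+(A\psi,f(-H)A\psi).$$

Its absolutely continuous density is $\rho_A$. We use four tools.

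**Pull-through formula.** Let $\psi'$ have energy at most $m'$. Suppose that $X(s)=e^{sL_0}X$ is bounded for $s\ge0$ and that $e^{sm'}\|X(s)\|\to0$. Differentiating $e^{-sH}X(s)e^{sH}\psi'$ gives

$$X\psi'=\int_0^\infty e^{-sH}[H_1,X(s)]e^{sH}\psi'\,ds.\tag{S1}$$

Let $\gamma(u)$ annihilate a bath excitation, which is a particle for $E>0$ and a hole for $E<0$. Let $\Delta_V$ be the gap of $H_c$ above its ground space. Take $X=\gamma(u)$ with $u$ supported in $|E|\ge\delta$, or take $X$ to be a cluster transition from an excited state to a ground state. Then

$$\|\gamma(u)\psi\|\le C\sqrt w\,\|u\|/\delta,\qquad\|(1-P)\psi\|\le C\sqrt w/\Delta_V.\tag{S2}$$

**Causality.** The exact Green function obeys $G^{-1}=z-h-\int\frac{\Gamma(E)\,dE}{\pi(z-E)}-\Sigma$, with ${\rm Im}\,\Sigma\le0$. Hence, almost everywhere,

$$\pi\rho_i(\omega)\ge(G^\dagger\Gamma G)_{ii}(\omega).\tag{S3}$$

**Subharmonicity.** Take a half-disc with its base on the real axis, and let $m_\zeta$ be its harmonic measure seen from an interior point $\zeta$. Let $Y$ be analytic in the upper half-plane with $|Y(z)|\le C({\rm Im}\,z)^{-n}$. Then

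$$\ln|Y(\zeta)|\le\int_{\rm base}\ln|Y|\,dm_\zeta+\int_{\rm arc}\ln[C({\rm Im}\,z)^{-n}]\,dm_\zeta\tag{S4}$$

in either of two cases.

- $Y$ is the Cauchy transform of a finite measure. It then belongs to the Smirnov class, for which (S4) is standard [21].
- The distributional boundary value of $Y$ is square integrable near the base. Mollify $Y$ in the real direction and apply the mean value inequality to the subharmonic function $\ln(|Y|+\eta)$. Then remove the mollifier and let $\eta\downarrow0$.

**Uniform shifts.** Following Wegner [22], we decompose the disorder cube into chords $V=V^\perp+s(1,\dots,1)$. Let $\mathcal P$ be the list of differences between $(N+1)$-particle and $N$-particle eigenvalues of $H_c$, for all $N$.

Each $p\in\mathcal P$ and each $\epsilon_a$ moves at unit speed along a chord, and so has a bounded probability density. For almost every $V$, the ground space has a definite particle number. A chord splits into at most $2N_c+1$ pieces, on each of which $P$ is constant and $\mathcal G$ depends only on $z-s$.

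## II. Exploring the Mobility Edge

### A. Metallic medium: proof of Theorem 1

We show that every $\omega_0>0$ has a neighborhood $J$ with

$$\int_J|\ln\rho_A|\,d\omega\le C,\tag{S5}$$

uniformly in $V$ and in the ground state. Negative $\omega_0$ follows by a particle-hole transformation. Applying (S5) to site and momentum operators and using Fubini's theorem then proves Theorem 1.

Choose $n=2k+1\ge3$ with $E_0=\omega_0/n<\delta_0$. Choose an open interval $I\ni E_0$ of positive energies on which $\Gamma(\pm E)\ge\Gamma_0>0$. Fix a site $i$ with $a_i\ne0$, and set

$$(b_1,\dots,b_n)=(d_{i\downarrow},d^\dagger_{i\downarrow},\dots,d_{i\downarrow},d^\dagger_{i\downarrow},d_{i\uparrow}).$$

*Step 1: outgoing states.* For $u_j\in C_c^\infty(I)$, define

$$B_j(t)=\tau_t\Big(\int u_j(E)e^{iEt}\tilde c_j(E)\,dE\Big).$$

Here $\tilde c_j(E)=(v^{-1}c_\sigma)_i(E)$ if $b_j=d_{i\sigma}$, and $\tilde c_j(E)=-[(v^{-1}c_\sigma)_i(-E)]^\dagger$ if $b_j=d^\dagger_{i\sigma}$. The bath equation of motion gives

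$$\dot B_j(t)=-i\,\hat u_j(t)\,\tau_t(b_j),\qquad\hat u_j(t)=\int u_j(E)e^{iEt}dE.$$

Since $\hat u_j$ is integrable, $B_j=B_j(\infty)$ exists in norm. These limits have the anticommutators of free annihilation operators.

Evolution by $\tau_s$ multiplies $u_j$ by $e^{-iEs}$. Thus $B_j$ lowers the energy by an amount in $I$, and $H\ge0$ implies $B_j\psi=0$.

Consequently, the map

$$\mathcal J:\ \bar u_1\otimes\dots\otimes\bar u_n\mapsto B_1^\dagger\cdots B_n^\dagger\psi$$

extends to $L^2(I^n)$, with $\|\mathcal J\|^2\le n!\,(\pi/\Gamma_0)^n$. It intertwines multiplication by $\sum_jE_j$ with $H$. For $F=\mathcal J^\dagger A^\dagger\psi$ and every Borel set $Z$, it follows that

$$\int_{\sum_jE_j\in Z}|F|^2d^nE\le\|\mathcal J\|^2\sigma_A(Z).\tag{S6}$$

*Step 2: reduction formula.* Let ${\rm ad}\,X$ denote the graded commutator with $X$. Because $B_j\psi=0$,

$$\int F\prod_ju_j=(\psi,{\rm ad}B_n\cdots{\rm ad}B_1(A^\dagger)\,\psi).$$

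Replace each $B_j$ by $B_j(t)$. The nested commutator vanishes at $t=0$.

At equal times, all $B_j(t)$ and $\tau_t(b_l)$ have scalar anticommutators, so their graded derivations anticommute. After differentiating in $t$, we may therefore move the factor ${\rm ad}\,\tau_t(b_j)$ to the outermost position. Integrating, and repeating this for the remaining factors, gives

$$\int F\prod_ju_j=(-i)^n\int_{\mathbb R_+^n}r(t)\prod_j\hat u_j(t_j)\,d^nt.\tag{S7}$$

For $t_1<\dots<t_n$,

$$r(t)=(\psi,{\rm ad}\,\tau_{t_n}(b_n)\cdots{\rm ad}\,\tau_{t_1}(b_1)(A^\dagger)\,\psi).$$

In the other sectors the factors are time ordered, with the sign of the permutation. In particular, $|r|\le2^n$. Thus $i^nF$ is the distributional boundary value on $I^n$ of

$$\hat r(z)=\int_{\mathbb R^n_+}r(t)e^{iz\cdot t}d^nt,\qquad{\rm Im}\,z_j>0.$$

*Step 3: the kernel does not vanish.* Define $\Phi_s(X)=[d^\dagger_{i\downarrow},\{d_{i\downarrow},\tau_{-s}X\}]$, a map of norm at most 4. The double bracket annihilates operators linear in the fermions. It also sends $n_{j\downarrow}d^\dagger_{j\uparrow}$ to $\delta_{ij}d^\dagger_{i\uparrow}$. Since $LA^\dagger$ is bounded,

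$$\Phi_s(A^\dagger)=-isUa_i\,d^\dagger_{i\uparrow}+o(s)$$

in norm, uniformly in $V$. The same expansion applies to $A^\dagger=d^\dagger_{i\uparrow}$.

Choose $s_k>0$ small, then $s_{k-1}$ much smaller, and so on down to $s_1$. We obtain

$$\Phi_{s_k}\cdots\Phi_{s_1}(A^\dagger)=c_*(d^\dagger_{i\uparrow}+R),\qquad c_*=a_i\prod_l(-iUs_l)\neq0,\qquad\|R\|\le\tfrac18.$$

Within the ordered sector, let $t_{2l-1}$ and $t_{2l}$ tend to $s_1+\dots+s_l$, and let $t_n$ tend to $s_1+\dots+s_k$. The last anticommutator, with $d_{i\uparrow}$, gives $|r/c_*-1|\le1/4$ in this limit.

Within that sector, $r$ is Lipschitz, uniformly in $V$ and $\psi$. Hence there is a bounded open set $O$, independent of both, on which ${\rm Re}(r/c_*)\ge1/2$.

*Step 4: a uniform logarithmic bound.* Let $\mathcal R$ be the set of all $r\in L^\infty(\mathbb R_+^n)$ with $|r|\le2^n$ and ${\rm Re}(r/c_*)\ge1/2$ on $O$. It is weak-\* compact and does not contain zero.

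Write $E_j=E_0+x+\eta_j$ with $\sum_j\eta_j=0$. Choose $\delta$ so that the region $|x|,|\eta|<\delta$ lies in $I^n$. For a smooth $\chi$ supported in $|\eta|<\delta$, define

$$Y_\chi(\zeta)=\int\chi(\eta)\,\hat r\big((E_0+\zeta)\mathbf 1+\eta\big)\,d\eta.$$

It is analytic in the upper half-plane and bounded by $C({\rm Im}\,\zeta)^{-n}$.

Suppose that $Y_\chi(x+i\delta/4)=0$ for all $\chi$ and all $|x|<\delta/4$. Then the real-analytic function $\hat r(\,\cdot+i\delta\mathbf 1/4)$ vanishes on an open set, which forces $r=0$.

So every $r\in\mathcal R$ has a pair $(\chi,\zeta)$ of this form with $Y_\chi(\zeta)\ne0$. Each $Y_\chi(\zeta)$ is weak-\* continuous in $r$. By compactness, there are finitely many pairs and a constant $c_0>0$ such that every $r\in\mathcal R$ has $|Y_\chi(\zeta)|\ge c_0$ for one of them.

By (S6), (S7) and the Cauchy-Schwarz inequality, the boundary value obeys

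$$|Y_\chi(x)|^2\le C\rho_A(\omega_0+nx)\qquad\text{for almost every }|x|<\delta.$$

Apply (S4) on the half-disc of radius $3\delta/4$. It gives $\int_{\rm base}\ln\rho_A(\omega_0+nx)\,dm_\zeta\ge-C$.

The density of $m_\zeta$ is bounded above on the base, and bounded below on $|x|<\delta/2$. Also $\int\ln^+\rho_A\le\int\rho_A\le1$. This proves (S5). ∎

### B. Insulating medium: proof of Theorem 2

*(a)* Discard the decoupled bath modes with $|E|<m$. Fix $m'<m$ and an orthonormal basis $u_l$ of the remaining excitations.

The commutator $[H_1,\gamma(u)]$ is a combination of cluster operators. Its coefficients are the overlaps of $u$ with finitely many form factors $v_\beta$. Let $\Pi_\ell$ project on the modes $l>\ell$. For a unit vector $\psi'$ of energy at most $m'$, Eq. (S1) and Minkowski's inequality give

$$\Big(\sum_{l>\ell}\|\gamma(u_l)\psi'\|^2\Big)^{1/2}\le\sum_\beta\int_0^\infty e^{sm'}\|\Pi_\ell\,e^{-s|E|}v_\beta\|\,ds.$$

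The right side is finite, and it tends to zero as $\ell\to\infty$.

Taking $\ell=0$ shows that the ground state has a finite mean number of bath excitations. It is therefore a mixture of ground state vectors in Fock space [20], and we may work in that space.

The estimate places all such $\psi'$ uniformly close to the finite-dimensional subspace with no excitations in modes $l>\ell$. The spectral subspace $H\le m'$ is thus finite-dimensional. Hence $\sigma_A$ is pure point on $(-m,m)$, and every $\rho_i$ vanishes there. So does the TDoS, because the second factor of Eq. (2) is bounded by $N_c$.

*(b)* We treat the conjugate case, with $\Gamma$ supported on $E>0$. By the conjugate of condition (5), the matrix

$$h_*=h-\frac U2-\int\frac{\Gamma(E)\,dE}{\pi E}$$

is positive definite when all $V_i$ are close to $W$. This event has positive probability.

Equation (S1) gives $c(E)\psi=-(H+E)^{-1}v(E)d\,\psi$. Insert this in $\sum_\alpha(\psi,d_\alpha^\dagger[H,d_\alpha]\psi)\ge0$ and use $(H+E)^{-1}\le1/E$. The result is

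$$0\le-(\psi,d^\dagger h_*d\,\psi)-2U\sum_i(\psi,n_{i\uparrow}n_{i\downarrow}\psi).$$

On the above event, therefore, $d\psi=0$, and then $c\psi=0$. The ground state is the vacuum, and $G$ is a one-particle resolvent. Equality holds in (S3), so $\rho_i=0$ wherever $\Gamma=0$. At those frequencies $\langle\ln\rho_i\rangle=-\infty$. ∎

## III. The Critical Disorder

### A. The gain at weak interaction

First, for all $U\ge0$, real $\omega$ and $y>0$,

$$\ln\Lambda_U(\omega)\le\ln\Lambda_U(\omega+iy)+Cy.\tag{S8}$$

To see this, work on one piece of a chord, in a real basis. Replace the squared moduli in $T_i$ by squares. This gives a rational function of $z-s$ of bounded degree. It equals $T_i$ on the real axis and has modulus at most $T_i$ elsewhere. Each of its zeros and poles $\zeta$ satisfies $\int|\partial_y\ln|x+iy-\zeta||\,dx\le\pi$. Integrating in $y$ and over the chords gives (S8).

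Next, let $g=(z-h)^{-1}$, and let $L_U$ be the commutator with the interaction term. Use the equation of motion on both arguments of $\mathcal G$, together with $P(L_cX)P=0$. The $i$th column of $\mathcal G$ is then

$$\mathcal G\mathbf e_i=(1+gS)\,\mathbf a,\qquad\mathbf a=g\mathbf e_i,\tag{S9}$$

$$S_{\alpha\beta}=P\{d_\alpha,L_Ud^\dagger_\beta\}P-P\{L_Ud_\alpha,(z-L_c)^{-1}L_Ud_\beta^\dagger\}P.$$

The first term of $S$ is $O(U)$. The second is $O(U^2/{\rm dist}(z,\mathcal P))$.

From now on take ${\rm Im}\,z=y=C_1U$. We fix $C_1$ so large that $gS$ changes the norm of $M^{1/2}\mathbf a$ by at most a factor of two.

Put $x=\min_a|\epsilon_a|$, and let $C_2$ be a large constant. The event $x<C_2U$ has probability $O(U)$, so it contributes $O(U)$ to $\ln\Lambda_U-\ln\Lambda_0$.

Off this event, the ground state is a nondegenerate singlet within $O(U/x)$ of the Slater determinant. The first term of $S$ then equals $U\mathsf N+O(U^2/x)$, where $\mathsf N$ is diagonal with

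$$\mathsf N_{jj}=\sum_{\epsilon_a<0}\xi_a(j)^2-\tfrac12.$$

By the density bounds of Sec. I, the averages of $\|g\|^2$, ${\rm dist}(z,\mathcal P)^{-2}$ and $x^{-2}1_{x\ge C_2U}$ are all $O(1/U)$. Expanding the logarithm therefore gives, uniformly in ${\rm Re}\,z$,

$$\ln\Lambda_U(z)=\ln\Lambda_0(z)+UQ(z)+O(U),\tag{S10}$$

$$Q=\langle2\,{\rm Re}\,q\rangle,\qquad q=\frac{(\mathbf a,Mg\mathsf N\mathbf a)}{(\mathbf a,M\mathbf a)}.$$

Since $|q|\le C\|g\|$, its integral along any chord is at most $C\ln(1/y)$.

For almost every chord, the spectrum of $h$ is simple and every $\xi_a(i)$ is nonzero. Indeed, failure is an algebraic condition on $V$, and it does not hold identically. At large generic $V$, the leading term of $\xi_a(i)$ is a sum over shortest hopping paths. Distinct shortest paths visit different sets of sites, so their terms cannot cancel identically.

Fix such a chord, and let $\epsilon_a$ denote the levels at $s=0$. Expanding near each pole gives

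$$q=\sum_a\frac{(\xi_a,\mathsf N\xi_a)}{z-\epsilon_a-s}+O(1),$$

with a bound that depends on the chord but not on $z$. The numerator is piecewise constant in $s$. It drops by $\sum_j\xi_a(j)^2\xi_{a'}(j)^2$ at $s=-\epsilon_{a'}$.

Integrate by parts, using ${\rm Re}(z-\epsilon_a-s)^{-1}=-\partial_s\ln|z-\epsilon_a-s|$. For almost every chord, the endpoint terms and the terms with $a'\ne a$ stay bounded as $z\to0$. Each level that crosses zero on the chord contributes $\sum_j\xi_a(j)^4\ln(1/|z|)$. Dominated convergence over the chords gives

$$|Q(z)|\le C\ln\frac1y,\qquad Q(z)=2\nu\ln\frac1{|z|}+o\Big(\ln\frac1y\Big)\quad(z\to0,\ W\to W_0).\tag{S11}$$

### B. Instability of the insulator

**Lemma 1.** *There is a constant $C$ such that, for small $U$, the insulator is unstable if $\ln\Lambda_U(iy)>CU$.*

*Proof.* We use subharmonicity as in Herman's bound on Lyapunov exponents [23]. Take the unit half-disc and set $\mathcal S(\rho)=\int_{-1}^1\ln\rho\,dm_{iy}$.

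By (S3), $\rho_i\ge\rho\,\|M^{1/2}G\mathbf e_i\|^2$. Apply (S4) to the component of $M^{1/2}G(z)\mathbf e_i$ along its own value at $iy$. On the arc, the density of $m_{iy}$ is $O(y)$. Therefore

$$\mathcal S(\mathcal T\rho)\ge\mathcal S(\rho)+\langle\ln\|M^{1/2}G(iy)\mathbf e_i\|^2\rangle-Cy.$$

The spectral measures have bounded second moments, so $|{\rm Im}\,G_{ii}(iy)|$ is bounded below uniformly in $V$. Hence $\mathcal S$ stays finite along the iteration.

Suppose that $w\to0$ along the iteration. By Duhamel's formula and (S2), $G(iy)$ differs by $o(1)$ from the expectation of $\mathcal G(iy)$ in some state supported on $P$. If $D=1$, the squared norm above tends to $T_i(iy)$. If $D>1$, Eq. (S9) keeps it within a fixed factor of $T_i(iy)$, and this event has probability $O(U)$.

By Fatou's lemma, the lower limit of the increments of $\mathcal S$ is at least $\ln\Lambda_U(iy)-CU>0$. But Jensen's inequality gives $\mathcal S\to-\infty$ when $w\to0$. This is a contradiction. ∎

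### C. Stability of the insulator

Put $\tilde D=1$ if $D=1$, and $\tilde D=2D^3$ otherwise.

**Lemma 2.** *For any $U$, the insulator is stable if $\sup_\omega\ln\Lambda_U(\omega)+\langle\ln\tilde D\rangle<0$.*

*Proof.* We bound the geometric mean by smooth moments of the spectral measure. These can be expanded in the bath even when a Kondo resonance is present.

*Step 1: weights.* For $\theta,\lambda>0$, set

$$\varphi(\omega)=e^{\lambda/(1+\omega^2)},\qquad\beta(\omega)=\prod_{p\in\mathcal P}\Big[\frac{(\omega-p)^2}{(\omega-p)^2+\theta^2}\Big]^2,\qquad f=\beta\sqrt{\frac\varphi{T_i+\theta}}.$$

The function $f$ vanishes on $\mathcal P$, and $f-f(\infty)$ has four square-integrable derivatives. Its Fourier transform therefore has a finite second absolute moment.

The density bounds give $\langle\ln\beta^2\rangle\ge-C\theta$. The functions $\langle\ln(T_i+\theta)\rangle$ are continuous in $\omega$ and decrease to $\ln\Lambda_U$ as $\theta\downarrow0$. Since $T_i=O(\omega^{-2})$ at infinity, their suprema converge as well.

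We can thus fix $\theta$ so that

$$\ell_*=\sup_\omega\big\langle\ln[(T_i+\theta)/\beta^2]\big\rangle<-\langle\ln\tilde D\rangle.$$

Hölder's inequality then gives

$$\int\varphi\,\mathcal T\rho\le e^{\ell_*}\int e^{\langle\ln(\rho_if^2)\rangle}d\omega\le e^{\ell_*}\exp\Big\langle\ln\int f^2d\sigma_i\Big\rangle.\tag{S12}$$

*Step 2: expansion in the bath.* We have $\int f^2d\sigma_i=\|X\psi\|^2+\|X^\dagger\psi\|^2$, where $X=f(L)d^\dagger_{i\uparrow}$.

Let a subscript $p$ or $q$ denote the component of a cluster operator with that $L_c$-frequency. Thus $d^\dagger_{i\uparrow}=\sum_pd^\dagger_p$. Put $\tilde d=M^{1/2}d$. Since $f(p)=0$, the zeroth order of Duhamel's expansion vanishes, and

$$X=\sum_{\alpha pq}\int dE\sqrt{\rho(E)}\Big[\frac{f(q+E)}{q+E-p}\,c_\alpha^\dagger(E)\{\tilde d_\alpha,d_p^\dagger\}_q-\frac{f(q-E)}{q-E-p}\,\{\tilde d^\dagger_\alpha,d_p^\dagger\}_q\,c_\alpha(E)\Big]+O(w)\tag{S13}$$

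in norm. Fix $V$ such that the ground space has a definite particle number. By (S2), inserting $P$ next to $\psi$ costs a further $O(w)$.

*Step 3: terms with $q=0$.* The second term of (S13) changes the particle number by two, so it drops out. The first becomes

$$\sum_\alpha\int dE\,\sqrt{\rho}\,f\,c^\dagger_\alpha(E)\,(M^{1/2}\mathcal G(E))_{\alpha i}.$$

For $D=1$ this is $c^\dagger(u)P$, with $\|u\|^2=\int\rho f^2T_i\le\int\rho\varphi$. Its contribution to $\|X\psi\|^2+\|X^\dagger\psi\|^2$ is at most $\|u\|^2$, whatever the state of the bath.

For $D>1$ it is a sum of $D^2$ terms $|l\rangle\langle l'|\,c^\dagger(u_{ll'})$, with $\sum\|u_{ll'}\|^2\le D\int\rho\varphi$. In either case the contribution is at most $\tilde D\int\rho\varphi$.

*Step 4: terms with $q\neq0$.* In $X\psi$, only $q\ge\Delta_V$ survives. By (S2), bath operators that lower the energy by more than $\Delta_V/4$ contribute $O(w)$. In the remaining terms, the argument $\omega$ of $f$ obeys $|\omega|\ge|E|+\Delta_V/2$. The same holds for $X^\dagger\psi$.

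Also $|f(\omega)/(\omega-p)|^2\le C_\theta\,\varphi(\omega)/(1+\omega^2)$, with $C_\theta$ independent of $V$ and $\lambda$. These terms therefore contribute at most $C_\theta\,\kappa_V\int\rho\varphi+o(w)$, where

$$\kappa_V=\sup_E\frac{\varphi(|E|+\Delta_V/2)}{(1+E^2)\varphi(E)}\le1.$$

For each $V$, we have $\kappa_V\to0$ as $\lambda\to\infty$.

*Step 5: averaging.* Along any sequence of media with $w\to0$, Steps 3 and 4 give

$$\limsup\frac{\int f^2d\sigma_i}{\int\rho\varphi}\le\Big(\sqrt{\tilde D}+\sqrt{C_\theta\kappa_V}\Big)^2.$$

This ratio is also bounded uniformly in $V$. Indeed, $f^2\le e^\lambda\beta^2/\theta$, and first-order Duhamel gives $\|\beta(L)d^\dagger_{i\uparrow}\|\le C_\theta\sqrt w$.

We may therefore apply the reverse Fatou lemma in (S12), and then take $\lambda$ large by dominated convergence. This gives $\int\varphi\,\mathcal T\rho\le c_1\int\varphi\rho$ with $c_1<1$, for all sufficiently small $w$. Since $1\le\varphi\le e^\lambda$, the insulator is stable. ∎

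### D. Proof of Theorem 3

Degeneracy has probability $O(U)$, so $\langle\ln\tilde D\rangle=O(U)$.

*(a)* For $N_c=1$, the gain is largest at $\omega=0$. Lemma 2 gives stability if $\ln\Lambda_U(0)<-CU$. Lemma 1 and (S8) give instability if $\ln\Lambda_U(0)>CU$. Inserting Eq. (8) proves the claim.

Here $\langle\ln\tilde D\rangle=(U/2W)\ln16$ exactly. This gives the explicit stability condition stated after Eq. (9).

*(b)* At $W=W_0+cU\ln(1/U)$, the hypothesis gives $\ln\Lambda_0(0)=(-bc+o(1))\,U\ln(1/U)$. Combining (S8) for the non-interacting gain with (S10) and (S11),

$$\ln\Lambda_U(iy)\ge(2\nu-bc-o(1))\,U\ln(1/U).$$

Lemma 1 then gives instability for $c<2\nu/b$.

For the converse, note that at $U=0$ we have $C^{-1}(1+|z|^2)^{-1}\le T_i\le C\|g\|^2$. Hence $\ln\Lambda_0$ is continuous on the closed upper half-plane, jointly with $W$. It is subharmonic and tends to $-\infty$ at infinity. The maximum principle gives $\Lambda_0(z)\le\Lambda_0(0)$.

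Consider any sequence of frequencies $\omega$ as $U\to0$. If they stay away from zero, then $\ln\Lambda_0(\omega+iy)$ stays below a negative constant. By (S8), (S10) and (S11), so does $\ln\Lambda_U(\omega)$. If they tend to zero, the same equations and $|z|\ge y$ give

$$\ln\Lambda_U(\omega)\le(2\nu-bc+o(1))\,U\ln(1/U).$$

Lemma 2 then gives stability for $c>2\nu/b$. ∎
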